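\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lessapprox}
\newcommand{\ps}{\mathop{{\sum}'}\limits}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sect}[1]{\par\vspace{0.5cm}\textbf{#1}\par\vspace{0.3cm}}
\newcommand{\st}[1]{\par\vspace{0.25cm}\textsc{#1}}

\begin{document}

\begin{center}
\textbf{Kloosterman sums with primes in the square-root range\\ and a congruence with inverse residues to an arbitrary modulus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We estimate Kloosterman sums over primes $p\le X$ with a power saving for $X\ge q^{1/2+\vep}$ and for every modulus $q$. We deduce an unconditional formula for the number of solutions of
\[
g(p_1)+\ldots+g(p_k)\equiv m\pmod q,\qquad g(x)\equiv a\ov x+bx,\quad (a,q)=1,
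\]
in primes $p_j\le N$, for every $k\ge3$ and $q^{c_k+\vep}\le N\le q$. Here $c_3=5/6$, $c_4=3/4$ and $c_k\to1/2$. The earlier result had $c_3=72/73$ and $c_k\to3/4$, and required the Generalized Riemann hypothesis for $k\le6$.

\sect{1. Introduction.}

Write $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$, and let $\ov n=1/n$ be the inverse of $n$ modulo $q$. A prime on a sum restricts the variables to integers coprime to the modulus. Consider the sums
\[
S(a,b;q)=\ps_{n=1}^{q}e_q(a\ov n+bn),\qquad W_q(a,b;X)=\ps_{p\le X}e_q(a\ov p+bp).
\]
For prime $q$, a power saving for $W_q$ was obtained by E.~Fouvry and P.~Michel \cite{FM} when $X\ge q^{3/4+\vep}$, and by J.~Bourgain \cite{B05} when $X\ge q^{1/2+\vep}$. R.C.~Baker \cite{Ba} extended the latter result, for $b=0$, to moduli with a small squarefull part. For arbitrary $q$ and $b=0$, the exponent $3/4$ of E.~Fouvry and I.E.~Shparlinski \cite{FS} was reduced to $7/10$ by M.A.~Korolev \cite{K18}. For arbitrary $q$ and $(ab,q)=1$, he reached the exponent $3/4$ in \cite{K19}.

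M.E.~Changa and M.A.~Korolev \cite{CK} (see also \cite{K20}, \cite{K21}) applied the last estimate to the number $I_k(N)$ of solutions of
\begin{equation}\label{cong}
g(p_1)+\ldots+g(p_k)\equiv m\pmod q,\qquad g(x)\equiv a\ov x+bx,
\end{equation}
in primes $p_j\le N$, $p_j\nmid q$. They found a formula for $I_k(N)$ in a range $q^{c_k+\vep}\le N\le q$. It is unconditional for $k\ge7$ and depends on the Generalized Riemann hypothesis for $3\le k\le6$.

Here we estimate $W_q$ in Bourgain's range for all moduli (Theorem 4.1). Our main result, Theorem 5.1, gives the formula for $I_k(N)$ unconditionally for all $k\ge3$, with the following exponents.
\[
\begin{array}{c|cccccc}
k&3&4&5&6&7&k\to\infty\\ \hline
c_k\text{ in \cite{CK}}&72/73&37/38&76/79&39/41&16/17&3/4\\
c_k\text{ here}&5/6&3/4&9/14&5/8&13/22&1/2
\end{array}
\]
For squarefree $q$ we obtain $c_k=1/2+O(k^{-2})$. Theorem 6.1 shows that for $(q,6)=1$ the formula is asymptotic, except in one case where (\ref{cong}) is insoluble modulo $5$. We do not reach $c_k=1/2$ for any fixed $k$. An exponent below $1/2$ would give cancellation in $W_q$ below the square root of a prime modulus, which to our knowledge is an open problem.

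The proof has two parts. First we show that few short Kloosterman sums can be large. For prime moduli, the corresponding fact is proved in \cite{B05}, \cite{BG1} by the shift $n\mapsto n+uv$ of Vinogradov and Burgess (compare \cite{FI}). This method counts roots of polynomials, and so it controls only the product of the primes dividing $q$. That is insufficient for moduli such as $p^3$. The new step, Lemma 3.4, makes a second shift inside a lattice on which $n/u$ is constant modulo $p$, and obtains information modulo $p^2$. This step is needed because of the term $bx$. Without that term the bounds of Lemma 2.2 suffice, as C.~Bagshaw \cite{Bag} showed for the analogous problem over function fields.

Second, we use a restriction estimate of Tomas--Stein type, in the manner of \cite{B89}. Thanks to it, $c_k$ does not depend on the size of the saving in Theorem 4.1. Small divisors of $q$ are treated by grouping primitive characters, as on the major arcs in \cite{MV}.

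\st{Notations.} The modulus $q$ is sufficiently large. Implied constants, and the positive constants $\gamma$ and $\delta$, may depend on the parameters that are declared fixed. We write $U\la V$ if $U\ll q^\sigma V$ for every fixed $\sigma>0$. All lengths of summation are at most $q^{C}$ with $C$ fixed. The \emph{order} of a residue $t$ modulo $q$ is $q/(t,q)$. Ordered pairs are written $(n;u)$. A congruence containing fractions includes the condition that its denominators are coprime to the modulus. The symbols $\E$ and $\mathbf P$ denote the mean and the proportion over a finite set.

\sect{2. Auxiliary assertions.}

We use the Weil--Estermann bound \cite{Es}:
\begin{equation}\label{weil}
|S(u,v;s)|\le\tau(s)\sqrt s\qquad\text{if }(u,s)=1.
\end{equation}

\st{Lemma 2.1.} \emph{If $t$ has order $s$, $\theta$ is real and $\mathcal I$ is an interval of length at most $L$, then}
\[
\ps_{n\in\mathcal I}e_q(t\ov n)e(\theta n)\la Ls^{-1/2}+s^{1/2}.
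\]
\textsc{Proof.} Keep the condition $(n,s)=1$ and detect $(n,q)=1$ by M\"obius inversion. The indicator of a residue class is a mean of linear phases, which only change $\theta$. The remaining $s$-periodic factor has Fourier coefficients at most $\tau(s)s^{-1/2}$ by (\ref{weil}). Finally, $\sum_{v\bmod s}\min(L+1,\|\theta+v/s\|^{-1})\ll L+s\ln 2s$. $\Box$

\st{Lemma 2.2.} \emph{Let $r\mid q$, let $\nu$ be fixed, and let $J_\nu(M;r)$ be the number of solutions of $\ov x_1+\ldots+\ov x_\nu\equiv\ov x_{\nu+1}+\ldots+\ov x_{2\nu}\pmod r$ with $1\le x_j\le M$. Then}
\[
J_\nu(M;r)\la M^\nu+\frac{M^{3\nu-1}}r,\qquad J_2(M;r)\la M^2+\frac{M^{7/2}}{\sqrt r}+\frac{M^4}r.
\]
\textsc{Proof.} The first bound is \cite[Theorem 1]{BG2}. The second goes back to D.R.~Heath-Brown \cite{HB}, and we recall the argument. By periodicity we may take $M\le r$. Given $\lambda$, choose $1\le v\le\sqrt{rM}$ and $|u|\le\sqrt{r/M}$ with $v\lambda\equiv u\pmod r$. If $\ov x_1+\ov x_2\equiv\lambda$, then
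\[
(ux_1-v)(ux_2-v)=v^2+urz,\qquad |z|\le3M^{3/2}r^{-1/2}.
\]
For $u\ne0$ the divisor bound leaves $\la1+M^{3/2}r^{-1/2}$ pairs. (A vanishing factor fixes one variable, and the congruence fixes the other.) For $u=0$ we have $(x_1+x_2,r)=(\lambda,r)\ge\sqrt{r/M}$. There are $\la M^{5/2}r^{-1/2}$ such pairs in all, and each extends to at most $M$ solutions. $\Box$

\st{Lemma 2.3.} \emph{Let $\Lambda\subset\mathbb Z^2$ be a lattice of index $d$. If the box $[-X,X]\times[-Y,Y]$ contains two independent points of $\Lambda$, then it contains $O(XY/d)$ points of $\Lambda$. In any case it contains $O(1+XY/d)$ points of $\Lambda$ with coprime coordinates.}

\textsc{Proof.} For the first claim, apply Pick's formula to the convex hull of these points. For the second, note that a line through the origin contains at most two points with coprime coordinates. $\Box$

\st{Lemma 2.4.} \emph{Let $P\in\mathbb Z[x]$ have fixed degree $n$ and fixed leading coefficient $c\ne0$, and let $Y\ge1$. An interval of length $X$ contains $\la1+XY^{-\gamma}$ integers $x$ with $(P(x),q)>Y$.}

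\textsc{Proof.} The case $n=0$ is trivial. If $h$ divides $P$ at distinct integers $x_0,\ldots,x_n$, then Lagrange's formula gives $h\mid c\prod_{i<j}(x_i-x_j)$. Hence $\max|x_i-x_j|\gg h^\gamma$, and the interval contains $O(1+Xh^{-\gamma})$ roots modulo $h$. Sum over $h\mid q$, $h>Y$. $\Box$

\st{Lemma 2.5.} \emph{Let $\ell,n$ be fixed and $H\ge1$. Let $\mathcal A\subset[-H,H]\cap\mathbb Z$, $\psi:\mathcal A\to\mathbb Z/s\mathbb Z$ and $|c_i|\le1$. Put
\[
T(t)=\max_P\Bigl|\sum_{i\in\mathcal A}c_ie_s(t\psi(i))e(P(i))\Bigr|,
\]
where $P$ runs over real polynomials of degree at most $n$. Then
\[
\sum_{t\bmod s}T(t)^{2\ell}\ll H^{n(n+1)/2}sE,
\]
where $E$ is the number of solutions of $\psi(i_1)+\ldots+\psi(i_\ell)=\psi(i_{\ell+1})+\ldots+\psi(i_{2\ell})$.}

\textsc{Proof.} Expand the $\ell$th power of the sum, and group the terms by the power sums $i_1^j+\ldots+i_\ell^j$, $1\le j\le n$. There are $O(H^{n(n+1)/2})$ groups, and the factor containing $P$ is constant on each of them. Apply Cauchy's inequality to the groups and sum over $t$. $\Box$

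\sect{3. Large values of short Kloosterman sums.}

For a given $L$ put
\[
K(t)=\frac1L\max_{\theta,\,\mathcal I}\Bigl|\ps_{n\in\mathcal I}e_q(t\ov n)e(\theta n)\Bigr|,\qquad\Gamma(\eta)=\{t\bmod q:\ K(t)\ge\eta\},
\]
where $\theta$ is real and $\mathcal I\subset[1,L]$ is an interval.

\st{Lemma 3.1.} \emph{If $\nu$ is fixed and $L^{\nu-1}\le\sqrt q\le L^\nu$, then $|\Gamma(\eta)|\la\eta^{-2\nu}L\sqrt q$.}

\textsc{Proof.} The indicator of $\mathcal I$ is an integral of linear phases of total mass $O(\ln 2L)$. Hence Lemma 2.5 with $n=1$ and Lemma 2.2 give
\[
\sum_tK(t)^{2\nu}\la L^{1-2\nu}qJ_\nu(L;q)\la L(qL^{-\nu}+L^{\nu-1})\ll L\sqrt q.\quad\Box
\]

For longer sums we have to remove the factor $L$. Fix an integer $\ell\ge2$, and put $H=\lceil q^{2/\ell}\rceil$ and $\mathcal H=[-H,H]\cap\mathbb Z$. Let $\epsilon_j=1$ for $j\le\ell$ and $\epsilon_j=-1$ for $j>\ell$. The tuples $\bv,\bw$ run over $\mathcal H^{2\ell}$, and
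\[
R_\bv(y)=\sum_{j=1}^{2\ell}\frac{\epsilon_j}{y+v_j},\qquad\Phi_\bv(y)=\sum_{j=1}^{2\ell}\frac{\epsilon_j}{1+v_jy}=\frac1yR_\bv\Bigl(\frac1y\Bigr).
\]

\st{Lemma 3.2.} \emph{Let $d\mid q$ be squarefree. Denote by $\varrho(\bv)$ the number of roots of $R_\bv$ modulo $d$, and by $\varrho(\bv,\bw)$ the number of roots of $\Phi_\bv\Phi'_\bw-\Phi'_\bv\Phi_\bw$. Then
\[
\E\,\varrho(\bv)^2\la1,\qquad\E\,\varrho(\bv,\bw)\la1.
\]
Moreover, there is a set $\mathcal E$ of tuples with $\mathbf P(\mathcal E)\ll q^{-\gamma}$ such that, for $\bv\notin\mathcal E$, every root $y$ of $R_\bv$ modulo $d$ satisfies $(R'_\bv(y),d)\le H$.}

\textsc{Proof.} Let $c(\bv,\bw)$ be the product of the primes $p\mid d$ for which every entry of $\bv$ is congruent modulo $p$ to another entry of the list $w_1,\ldots,w_{2\ell},v_1,\ldots,v_{2\ell}$. For such $p$, at least $\ell$ entries of $\bv$ are congruent to an \emph{earlier} entry.

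Given $c\mid d$, these coincidences can be specified for all $p\mid c$ in $\la1$ ways. Then each $v_j$ is determined by the earlier entries modulo some $c_j\mid c$, where $\prod c_j\ge c^\ell$. The proportion of admissible $v_j$ is at most $c_j^{-1}+H^{-1}\le2c_j^{-2/\ell}$. Hence $\mathbf P(c(\bv,\bw)=c)\la c^{-2}$, and so $\E\,c(\bv,\bw)^2\la1$.

If $p\mid d$ and $p\nmid c(\bv,\bw)$, then $R_\bv$ has a simple pole modulo $p$ which is not a pole of $R_\bw$. In particular $R_\bv\not\equiv0$, and so $\varrho(\bv)\la c(\bv,\bw)$. Suppose also that $p\nmid c(\bw,\bv)$ and $p>2\ell$. Then $R_\bw\not\equiv0$, and at that pole $R_\bw/R_\bv$ has a zero of order between $1$ and $2\ell$. So the derivative of this quotient is nonzero modulo $p$, and the same holds for $\Phi_\bw/\Phi_\bv$. Therefore $\varrho(\bv,\bw)\la c(\bv,\bw)c(\bw,\bv)$. Both mean value bounds follow.

The polynomial $R_\bv(y)\prod_j(y+v_j)$ has degree at most $2\ell-2$ in $y$. For real $v_1<\ldots<v_{2\ell}$ it has $2\ell-2$ distinct real roots, one between any two adjacent poles with equal $\epsilon_j$. Thus its resultant $\mathcal R(\bv)$ with its derivative is a fixed nonzero polynomial in $\bv$. A common root of $R_\bv$ and $R'_\bv$ modulo $p$ forces $p\mid\mathcal R(\bv)$. So we may take $\mathcal E=\{\bv:(\mathcal R(\bv),q)>H\}$.

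To bound $\mathbf P(\mathcal E)$, fix an integer vector at which the top homogeneous part of $\mathcal R$ is nonzero. Split $\mathcal H^{2\ell}$ into $O(H^{2\ell-1})$ progressions with this difference, and apply Lemma 2.4 to each. $\Box$

\vspace{0.25cm}
Now write $q=QQ_1$, where
\[
Q=\prod_{p^n\|q,\ n\le3}p^n,\quad\text{and put}\quad d=\prod_{p\mid Q}p,\quad d_1=\prod_{p^2\mid Q}p,\quad D=\prod_{p^n\|q}p^{[n/4]}.
\]
Then $(D,Q)=1$, $D^4\mid Q_1\mid D^7$, $dd_1\mid Q$ and $Q\le d^2d_1$.

For $t\in\Gamma(\eta)$, take $\theta$ and $\mathcal I$ attaining the maximum in $K(t)$. Put $f(n)=e_q(t\ov n)e(\theta n)$ if $(n,q)=1$, and $f(n)=0$ otherwise. If $(n,Q_1)=1$, then the geometric series shows that $\ov{n+Dwi}$ is a polynomial in $i$ of degree at most $6$ modulo $Q_1$. Thus, for given $n,w$ and for those $i$ with $(n+Dwi,q)=1$,
\begin{equation}\label{poly}
f(n+Dwi)=e_Q\bigl(t\ov Q_1\,\ov{n+Dwi}\bigr)e(P(i)),\qquad\deg P\le6.
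\end{equation}

For $U\ge H$, let $\mathcal X$ be the set of pairs $(n;u)$ such that $1\le n\le L$, $u\in(U,2U]$ is prime, and $u\nmid qn$. Suppose that $\eta\ge H^{-1/2}$ and $U=L/(wH^2)$, where $w$ is a positive integer. A shift by $wuv$ with $v\in\mathcal H$ changes the sum over $\mathcal I$ by $O(L/H)$. The pairs with $u\mid n$ have proportion at most $1/H$. Hence
\begin{equation}\label{shift}
\eta LU\la\sum_{(n;u)\in\mathcal X}\bigl|\E_{v\in\mathcal H}f(n+wuv)\bigr|.
\end{equation}

\st{Lemma 3.3.} \emph{Let $L\ge DH^3$ and $\eta\ge H^{-1/2}$. The elements of $\Gamma(\eta)$ in a given class modulo $Q/d$ occupy
\[
G\la\eta^{-2\ell}H^{23}(1+dDL^{-2})
\]
classes modulo $Q$.}

\textsc{Proof.} Take $w=D$ in (\ref{shift}) and apply H\"older's inequality. For the residues in question, $t\ov Q_1\equiv t_0+t_1Q/d\pmod Q$ with $t_0$ fixed. Using (\ref{poly}) and summing over $t_1$ modulo $d$ by Lemma 2.5, we get
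\[
G\eta^{2\ell}\la\frac{H^{21}d}{LU}\,\E_\bv\,\#\bigl\{(n;u)\in\mathcal X:\ R_\bv(n\ov{Du})\equiv0\ (\mathrm{mod}\ d)\bigr\}.
\]
By Lemma 2.3, each root of $R_\bv$ accounts for $O(1+LU/d)$ pairs. Lemma 3.2 now bounds the right-hand side by $\la H^{21}(1+d/(LU))$. $\Box$

\st{Lemma 3.4.} \emph{There is $\delta_0=\delta_0(\ell)>0$ with the following property. If $L\ge DH^4\sqrt d$ and $\eta\ge q^{-\delta_0}$, then $\Gamma(\eta)$ meets $\la H^{25}Q/(d\sqrt{d_1})$ classes modulo $Q/d$.}

\textsc{Proof.} We may assume $d>1$. Put $U=L/H^2$, so that $U\ge DH^2\sqrt d$. Choose $\delta_0$ so small that $\eta^{-4\ell^2}\le H^{1/2}$ and $\eta^{2\ell}\ge q^{-\gamma/4}$, with $\gamma$ from Lemma 3.2.

\st{The choice of good pairs.} For $y$ modulo $d$, let
\[
\Lambda_y=\{(n;u)\in\mathbb Z^2:\ n\equiv yu\ (\mathrm{mod}\ d)\}.
\]
By Minkowski's theorem we can fix a nonzero $z_y=(n';u')\in\Lambda_y$ with $|n'|,|u'|\le\sqrt d$. Here $u'\ne0$, since $d>1$. Each $x=(n;u)\in\mathcal X$ lies in exactly one $\Lambda_y$, and we attach to it
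\[
Z=\frac{n'u-nu'}d\in\mathbb Z,\qquad\xi\equiv Du'\ov u\pmod d.
\]
The prime $u$ exceeds $\sqrt d$, so $u\nmid nu'$. Hence $0<|Z|\le2L/\sqrt d$. The triple $u,u',Z$ determines $n$ modulo $u$, so it comes from $O(H^2)$ points $x$.

For $h\mid d_1$, let $\pi_h(u,u')$ be the proportion of pairs $\bv,\bw$ for which $\xi$ is a root of $\Phi_\bv\Phi'_\bw-\Phi'_\bv\Phi_\bw$ modulo $h$. Call $x$ \emph{good} if
\begin{equation}\label{good}
(Z,d)\le H^3\qquad\text{and}\qquad\pi_h(u,u')\le H^3/h\quad\text{for all }h\mid d_1.
\end{equation}
The first condition fails for $\la LH^{-3}/\sqrt d$ values of $Z$. Since $(u,u')=1$ and $U\sqrt d\ge h$, Lemmas 2.3 and 3.2 give
\[
\sum_{u,u'}\pi_h(u,u')\la1+U\sqrt d/h\ll U\sqrt d/h.
\]
So the second condition fails for $\la U\sqrt dH^{-3}$ pairs $(u;u')$. In all, $\la LU/H$ points of $\mathcal X$ are not good. Therefore (\ref{shift}), with $w=1$, remains true for the set $\mathcal X_0$ of good points.

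\st{The removal of the factor $d$.} Expand $(\E_vf(n+uv))^\ell$ and group its terms by the residue of $\sum_{j\le\ell}\ov{n+uv_j}$ modulo $d$. Cauchy's inequality gives
\[
|\E_vf(n+uv)|^{2\ell}\le d\,\E_\bv\,f_\bv(x)\,\mathbf 1\bigl[R_\bv(n\ov u)\equiv0\ (\mathrm{mod}\ d)\bigr].
\]
Here $f_\bv(x)$ is the product of the values $f(n+uv_j)$, conjugated for $j>\ell$. By (\ref{shift}) and H\"older's inequality,
\begin{equation}\label{fib}
\eta^{2\ell}\la\frac d{LU}\,\E_\bv\sum_{\substack{y\bmod d\\R_\bv(y)\equiv0}}\Bigl|\sum_{x\in\mathcal X_0\cap\Lambda_y}f_\bv(x)\Bigr|.
\end{equation}
If $x\in\mathcal X_0\cap\Lambda_y$, then $x$ and $z_y$ are independent, because $Z\neq0$. In that case $\Lambda_y$ has $O(LU/d)$ points in the box $\mathcal B=[-2L,2L]\times[-3U,3U]$. Hence the tuples $\bv\in\mathcal E$ contribute $\ll\E\,\varrho(\bv)\mathbf 1_{\mathcal E}\la q^{-\gamma/2}$ to (\ref{fib}), and we discard them.

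For the remaining $\bv$ and $y$, partition $\Lambda_y$ into progressions of $H$ terms with difference $Dz_y$. In each progression keep the good points for which all $n+uv_j$ are coprime to $q$. Call the nonempty sets so obtained \emph{blocks}. They do not depend on $t$. The corresponding progressions lie in $\mathcal B$, so there are $O(LU/(dH))$ blocks for each $\bv,y$.

A block consists of points $(n_i;u_i)=x+iDz_y$, $i\in\mathcal A$, where $x=(n;u)$ is good and $0\in\mathcal A\subset\mathcal H$. Since $R_\bv(y)\equiv0\pmod d$, we can write
\[
\ov u_iR_\bv(n_i\ov u_i)\equiv d\,\psi(i)\pmod Q,
\]
with $\psi(i)$ defined modulo $Q/d$. By (\ref{poly}), the sum of $f_\bv$ over the block is at most $T(t\ov Q_1)$ in absolute value. Here $T$ is the function of Lemma 2.5 with this $\psi$, modulus $s=Q/d$, all $c_i=1$ and degree $6$.

\st{The estimation of a block.} We have
\[
u_i\equiv u(1+\xi i)\pmod d,\qquad\frac{n_i}{u_i}=\frac nu+\frac{dZDi}{uu_i}.
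\]
As $dd_1\mid d^2$, Taylor's formula modulo $dd_1$ gives
\[
\psi(i)\equiv\frac\alpha{1+\xi i}+\frac{\beta i}{(1+\xi i)^2}\pmod{d_1},\qquad\beta\equiv R'_\bv(y)ZD\ov u^{\,3},
\]
where $\alpha$ does not depend on $i$. Put $h=d_1/(\beta,d_1)$. Then $(\beta,h)=1$. Also $h\ge d_1H^{-4}$, by (\ref{good}) and because $\bv\notin\mathcal E$.

Every tuple $\mathbf i$ counted by the quantity $E$ of Lemma 2.5 satisfies
\[
\alpha\Phi_{\mathbf i}(\xi)\equiv\beta\Phi'_{\mathbf i}(\xi)\pmod h.
\]
We have no information about $\alpha$, but two such tuples $\mathbf i,\mathbf j$ eliminate it: $\xi$ is a root of $\Phi_{\mathbf i}\Phi'_{\mathbf j}-\Phi'_{\mathbf i}\Phi_{\mathbf j}$ modulo $h$. By (\ref{good}),
\[
\bigl(E/|\mathcal H|^{2\ell}\bigr)^2\le\pi_h(u,u')\le H^7/d_1.
\]
Lemma 2.5 now gives, for every block,
\begin{equation}\label{block}
\sum_{t\bmod Q/d}\bigl(T(t)/H\bigr)^{2\ell}\ll H^{49/2}\frac Q{d\sqrt{d_1}}.
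\end{equation}
By (\ref{fib}), $\eta^{2\ell}$ is bounded by a weighted sum of the numbers $T(t\ov Q_1)/H$ over all blocks. The weights do not depend on $t$, and their total is $\la\E\,\varrho(\bv)\la1$. Raise this inequality to the power $2\ell$, apply H\"older's inequality, and sum over the classes met by $\Gamma(\eta)$. The lemma follows from (\ref{block}). $\Box$

\st{Corollary.} \emph{If $L\ge DH^3$ and $\eta=q^{-\delta_0}$, then the number of classes modulo $Q$ met by $\Gamma(\eta)$ is}
\begin{equation}\label{large}
\la H^{50}\bigl(\sqrt Q+QD^2L^{-2}\bigr).
\end{equation}
\textsc{Proof.} We have $\eta^{-2\ell}\le H$. If $L\ge DH^4\sqrt d$, multiply the bounds of Lemmas 3.3 and 3.4 and use $d\sqrt{d_1}\ge\sqrt Q$. Otherwise $d^{-1}\le H^8D^2L^{-2}$, and we multiply the bound of Lemma 3.3 by $Q/d$. $\Box$

\sect{4. Estimate of Kloosterman sums with primes.}

\st{Lemma 4.1.} \emph{Let $0<\vep<0.01$ be fixed, $(a,q)=1$, $q^\vep\le L\le M\le q^C$ and $LM\ge q^{1/2+\vep}$. Then, uniformly in real $\theta,X$ and in $|\alpha_m|,|\beta_n|\le1$,}
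\[
\mathcal S=\frac1{LM}\ps_{m\le M}\ \ps_{\substack{n\le L\\mn\le X}}\alpha_m\beta_ne_q(a\ov{mn})e(\theta mn)\ll q^{-\delta}.
\]
\textsc{Proof.} Cauchy's inequality in $n$ gives
\[
|\mathcal S|^2\le M^{-2}\ps_{m_1,m_2\le M}K\bigl(a(\ov m_1-\ov m_2)\bigr).
\]
Suppose that $r\mid q$ and that $\Gamma(\eta)$ meets $G$ classes modulo $r$. Then at most $(GJ_2(M;r))^{1/2}$ pairs give an argument in $\Gamma(\eta)$. By Lemma 2.2,
\begin{equation}\label{bil}
|\mathcal S|^4\la\eta^2+G\bigl(M^{-2}+(Mr)^{-1/2}+r^{-1}\bigr).
\end{equation}

\emph{Case 1: $L\le q^{1/6+\vep/4}$.} Here $M\ge q^{1/3+3\vep/4}$. Take $r=q$ and use Lemma 3.1, in which $\nu\le1/\vep$. The last term of (\ref{bil}) is
\[
\la\eta^{-2/\vep}L(M^{-1/2}+q^{-1/2})\ll\eta^{-2/\vep}q^{-\vep/8}.
\]
It suffices to take $\eta=q^{-\vep^2/32}$.

\emph{Case 2: $L>q^{1/6+\vep/4}$ and $Q>q^{1/3}$.} Since $QD^4\le q$, we have $D<q^{1/6}$. Take $\ell=\lceil400/\vep\rceil$, so that $H^{50}\ll q^{\vep/4}$ and $L\ge DH^3$. Use (\ref{large}) and (\ref{bil}) with $r=Q$. Apart from the factor $H^{50}$, the last term of (\ref{bil}) is
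\[
\la\frac{\sqrt q}{M^2}+\frac1{\sqrt M}+\frac1{\sqrt Q}+\frac q{(LM)^2}+\frac{\sqrt q}{L^{3/2}(LM)^{1/2}}+\frac{D^2}{L^2}\ll q^{-\vep/2}.
\]
This gives the required bound.

\emph{Case 3: $L>q^{1/6+\vep/4}$ and $Q\le q^{1/3}$.} The numbers $s_j=q/(q,D^j)$ satisfy $s_0=q$, $s_7=Q$ and $s_{j-1}/s_j\le D\le q^{1/4}$. So $q^{1/12}\le s_j\le q^{1/3}$ for some $1\le j\le7$. Put $Y=[q^{\vep/2}]$; then $DY\le M$. For $\phi$ supported in $[1,M]$, van der Corput's inequality reads
\[
\Bigl|\sum_m\phi(m)\Bigr|^2\ll\frac MY\sum_{|h|<Y}\Bigl(1-\frac{|h|}Y\Bigr)\sum_m\phi(m+Dh)\ov{\phi(m)}.
\]
Apply it $j$ times to the sum over $m$, each time after Cauchy's inequality in the other variables. At the end, move the sum over $n$ inside. This gives
\[
|\mathcal S|^{2^j}\ll\frac1{MY^j}\sum_{|h_1|,\ldots,|h_j|<Y}\ \sum_{m\le M}K(t),\qquad t\equiv a\sum_{\omega\in\{0,1\}^j}\frac{(-1)^{|\omega|}}{m+D\,\omega\cdot\mathbf h},
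\]
where only terms with all denominators coprime to $q$ occur.

Over the common denominator, the last sum has numerator $D^jh_1\cdots h_jP(m)$ with $P\in\mathbb Z[m]$. Indeed, it vanishes when any one of the steps $Dh_i$ is zero. Letting $m\to\infty$ shows that $P$ has degree $2^j-j-1$ and leading coefficient $\pm j!$. By Lemma 2.4, outside a proportion $O(q^{-\gamma})$ of the terms, all of $(h_i,q)$ and $(P(m),q)$ are at most $q^{1/200}$. Then the order of $t$ lies between $q^{1/24}$ and $q^{1/3}$. Lemma 2.1 gives $K(t)\la q^{-1/48}+q^{1/6}/L\ll q^{-\vep/4}$. $\Box$

\st{Theorem 4.1.} \emph{Let $\vep>0$ and $C\ge1$ be fixed. There is $\delta=\delta(\vep,C)>0$ such that, for every modulus $q$, every $a$ coprime to $q$, every real $\theta$ and $q^{1/2+\vep}\le X\le q^C$,
\[
\ps_{p\le X}e_q(a\ov p)e(\theta p)\ll Xq^{-\delta}.
\]
In particular, $W_q(a,b;X)\ll Xq^{-\delta}$ for every $b$.}

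\textsc{Proof.} We may assume $\vep<0.01$. Discard the primes $p\le Xq^{-\vep/2}$, sum by parts and halve $\vep$. It is then enough to estimate the corresponding sum weighted by the von Mangoldt function. Apply Vaughan's identity \cite[Ch.~24]{Da} with both parameters equal to $V=q^{\vep/4}$. All coefficients are $\la1$.

In the linear sums the outer variable is at most $V^2$. By Lemma 2.1 they contribute $\la Xq^{-1/2}+V^2\sqrt q\ll Xq^{-\vep/2}$. In the bilinear sum both variables exceed $V$. Split it into dyadic parts with upper limits $L\le M$, where $LM\le4X$. Estimate trivially the parts with $LM\le Xq^{-\vep/2}$. For the others use Lemma 4.1 with $\vep/4$ in place of $\vep$. $\Box$

\sect{5. The number of solutions of the congruence.}

From now on $(a,q)=1$, the integers $b,m$ are arbitrary, $k\ge3$ is fixed, and $\sqrt q\le N\le q$. Following \cite{CK}, put
\[
A_k(r)=\frac1{\varphi^k(r)}\ps_{f=1}^re_r(-mf)S^k(af,bf;r),\qquad\varkappa_k(q)=\sum_{r\mid q}A_k(r).
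\]
Both functions are multiplicative. Orthogonality gives $\varkappa_k(q)=qV_k(q)/\varphi^k(q)$, where $V_k(q)$ counts the solutions of (\ref{cong}) in reduced residues. We also write
\[
W(t)=\ps_{p\le N}e_q(tg(p)),\qquad w(t)=\ps_{n\le N}e_q(tg(n)),\qquad\Delta=\frac{\sqrt q}N.
\]
For $h\mid q$, let $\mathcal N_h$ be the set of $n\le N$ with $(n,q)=1$ and $(bn^2-a,q)=h$.

\st{Lemma 5.1.} \emph{We have $|\mathcal N_h|\la1+N/h$. If $s\mid q$ and $n\in\mathcal N_h$, then $g(n')\equiv g(n)\pmod s$ for $\la1+Nh/s$ values $n'\le N$. The total number of pairs $n,n'\le N$, coprime to $q$, with $g(n)\equiv g(n')\pmod s$ is $\la N+N^2/s$.}

\textsc{Proof.} The congruence $bx^2\equiv a\pmod h$ has at most $2^{\omega(h)+1}$ roots. This gives the first claim. If $g(n)\equiv g(n')\pmod s$, then $s\mid(n-n')(bnn'-a)$. So $s=s_1s_2$, where $n'\equiv n\pmod{s_1}$ and $bnn'\equiv a\pmod{s_2}$. Here $(s_1,s_2)\mid h$, and $n'$ is determined modulo $[s_1,s_2]\ge s/h$. This gives the second claim. For the third, sum over $h$, using the trivial bound $N$ for the number of $n'$ when $h>N$. $\Box$

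\st{Lemma 5.2.} \emph{Let $\vep>0$ be fixed and $\eta^2\ge q^{\vep/4}\Delta$. Then $|W(t)|\ge\eta N$ for $\la\eta^{-2}$ residues $t$.}

\textsc{Proof.} The sets $\mathcal N_h$ with $h>N$ contribute $\la1$ to $W(t)$, which is negligible. So it suffices to fix $h\le N$ and to bound the set $\mathcal T$ of those $t$ for which the primes of $\mathcal N_h$ contribute at least $\eta N/(2\tau(q))$ in absolute value. For suitable $|\alpha_t|=1$ we have
\[
\eta N|\mathcal T|\la\sum_{n\in\mathcal N_h}\Bigl|\sum_{t\in\mathcal T}\alpha_te_q(tg(n))\Bigr|.
\]
By Cauchy's inequality,
\begin{equation}\label{ts}
(\eta N|\mathcal T|)^2\la\frac Nh\sum_{t,t'\in\mathcal T}\alpha_t\ov\alpha_{t'}\sum_{n\in\mathcal N_h}e_q\bigl((t-t')g(n)\bigr).
\end{equation}
By M\"obius inversion, the condition $(bn^2-a,q)=h$ is a signed sum of $\la1$ indicators of residue classes. If $t-t'$ has order greater than $N$, Lemma 2.1 therefore bounds the inner sum by $\la\sqrt q$.

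The condition that the order is at most $N$ is a signed sum of $\la1$ conditions $t\equiv t'\pmod{q/s}$, where $s\mid q$ and $s\le N$. Under one such condition, the sum over $t,t',n$ equals
\[
\sum_{c\bmod q/s}\ \sum_{n\in\mathcal N_h}|F_c(g(n))|^2,\qquad F_c(y)=\sum_{\substack{t\in\mathcal T\\t\equiv c\ (\mathrm{mod}\ q/s)}}\alpha_te_q(ty).
\]
The function $|F_c|$ has period $s$. By Lemma 5.1 and Parseval's identity, this expression is $\la(Nh/s)\cdot s|\mathcal T|$. Thus (\ref{ts}) gives $\eta^2|\mathcal T|^2\la|\mathcal T|+\Delta|\mathcal T|^2$, and the last term can be absorbed on the left. $\Box$

\st{Lemma 5.3.} \emph{For $p\nmid a$ we have $\sum_{n\ge1}|A_k(p^n)|\ll1/p$.}

\textsc{Proof.} By (\ref{weil}), $A_k(p^n)\ll(n+1)^kp^{-n(k/2-1)}$. This suffices except for the term $A_3(p)$ with $p$ odd. If $p\mid b$, then $S(af,bf;p)=-1$ and the claim is clear. Otherwise $S(af,bf;p)=S(1,abf^2;p)$.

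The Kloosterman sheaf on $\mathbb G_m$ is lisse of rank $2$ and pure of weight $1$. It is tame at $0$, has slope $1/2$ at $\infty$, and has geometric monodromy group $SL_2$ \cite[Theorems 4.1.1 and 11.1]{Ka}. Its pullback by $f\mapsto abf^2$ has the same group, since $SL_2$ is connected. So the tensor cube of the pullback has no geometric constituent of rank one.

Twist this cube by the character $e_p(-mf)$. The resulting sheaf has rank $8$ and weight $3$, is tame at $0$, and has slopes at most $1$ at $\infty$. Hence $H^0_c=H^2_c=0$ and $\dim H^1_c\le8$. By Deligne's theorem \cite{De}, the sum over $f$ is at most $8p^2$ in absolute value. Thus $|A_3(p)|\le8p^2/(p-1)^3$. $\Box$

\vspace{0.25cm}
For a character $\chi$ modulo $r$, let $S_\chi(u,v;r)$ be the sum $S(u,v;r)$ with the weight $\chi(n)$. Define $A(r;\chi_1,\ldots,\chi_k)$ in the same way as $A_k(r)$, with $\prod_jS_{\chi_j}(af,bf;r)$ in place of $S^k(af,bf;r)$.

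\st{Lemma 5.4.} \emph{For $(a,r)=1$ we have $A(r;\chi_1,\ldots,\chi_k)\ll r^{-1/5}$.}

\textsc{Proof.} In this proof the symbol $\la$ refers to powers of $r$. We use Kloosterman's fourth moment argument. The system $x_1+x_2\equiv x_3+x_4$, $\ov x_1+\ov x_2\equiv\ov x_3+\ov x_4$ implies
\[
(x_1+x_2)(x_3-x_1)(x_3-x_2)\equiv0\pmod r.
\]
These three linear forms have determinant $\pm2$, so the system has at most $2\tau_3(r)r^2$ solutions. Hence $\sum_{u,v}|S_\chi(u,v;r)|^4\la r^4$. Since $|S_\chi(u,v;r)|=|S_\chi(u\ov x,vx;r)|$ for $(x,r)=1$, we get $S_\chi(u,v;r)\la r^{3/4}$ when $(u,r)=1$.

Lemma 5.1 with $q=N=s=r$ gives $\sum_f|S_\chi(af,bf;r)|^2\la r^2$. Use this for two factors and the pointwise bound for the others. We obtain $A\la r^{-(k-2)/4}$. $\Box$

\st{Theorem 5.1.} \emph{Let $k\ge3$, $\vep>0$ and $B>0$ be fixed, and put
\[
c_k=\frac12+\frac1{2k-3}\quad\text{for odd }k,\qquad c_k=\frac12+\frac1{2k-4}\quad\text{for even }k.
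\]
Then, for every modulus $q$, all integers $a,b,m$ with $(a,q)=1$, and $q^{c_k+\vep}\le N\le q$,
\[
I_k(N)=\frac{\pi^k(N)}q\Bigl(\varkappa_k(q)+O\bigl((\ln N)^{-B}\bigr)\Bigr).
\]
The implied constant depends only on $k,\vep,B$ and is ineffective. If $q$ is squarefree and $k\ge100$, the same holds with $1/2+400k^{-2}$ in place of $c_k$.}

\textsc{Proof.} We have
\[
qI_k(N)=\sum_{t\bmod q}e_q(-mt)W^k(t)=\Sigma_1+\Sigma_2,
\]
where $\Sigma_1$ contains the residues of order at most $R=N^{1/6}$ and $\Sigma_2$ contains the rest.

\st{The estimation of $\Sigma_2$.} If $t$ has order $r>R$, then $r^{1/2+\vep}\le N\le r^6$ and $r\ge q^{1/12}$. Theorem 4.1 for the modulus $r$ gives
\begin{equation}\label{point}
W(t)\ll Nq^{-\delta},
\end{equation}
since the primes dividing $q$ contribute $O(\ln q)$. By Lemma 5.2 and a dyadic decomposition, the terms with $|W(t)|^2\ge q^{\vep/4}\Delta N^2$ contribute $\la N^kq^{-\delta(k-2)}$.

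Put $j=[(k-1)/2]$. Even moments count solutions of a congruence, so $\sum_t|W(t)|^{2j}\le\sum_t|w(t)|^{2j}$. By Lemma 5.1, the sum of $|w(t)|^2$ over the residues of order dividing $s$ is $\la N(N+s)$. For orders up to $N$ we use $|w(t)|\le N$. For larger orders Lemma 2.1 gives $w(t)\la N\Delta$. Hence
\begin{equation}\label{mom}
\sum_t|w(t)|^{2j}\la N^{2j}\Bigl(1+\frac qN\Delta^{2j-2}\Bigr).
\end{equation}
As $k-2j$ is $1$ or $2$, the remaining terms of $\Sigma_2$ contribute
\[
\la N^kq^{\vep/4}\Bigl(\Delta^{1/2}+\frac qN\Delta^\lambda\Bigr),\qquad\lambda=j-2+\frac k2.
\]
Here $\lambda=k-5/2$ for odd $k$ and $\lambda=k-3$ for even $k$. In both cases
\[
\frac qN\Delta^\lambda=\Bigl(\frac{q^{c_k}}N\Bigr)^{1+\lambda}\le q^{-\vep}.
\]
Also $\Delta\le q^{-\vep}$. Thus $\Sigma_2\ll N^kq^{-\delta}$, with a smaller $\delta$.

Now let $q$ be squarefree, $k\ge100$ and $N\ge q^{1/2+400k^{-2}+\vep}$. By (\ref{point}), it is enough to bound the left-hand side of (\ref{mom}) by $\la N^{2j}$. Use Lemma 3.3 with $L=N$, $Q=d=q$, $D=1$ and $\ell=[j/2]\geq 24$. It gives $|\Gamma(\eta)|\la\eta^{-2\ell}H^{23}$ for $\eta\ge H^{-1/2}$.

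We have $|w(t)|\le NK(at)$. The residues of order at most $N$ contribute $\la N^{2j}$, as before. Those with $K(at)<H^{-1/2}$ contribute at most $qH^{-j}N^{2j}\le N^{2j}$. For the others, $K(at)\la\Delta$. A dyadic decomposition bounds their contribution by
\[
\la N^{2j}H^{23}\Delta^{2j-2\ell}\ll N^{2j}q^{46/\ell}\Delta^j\le N^{2j},
\]
because $j\ell\ge0.117k^2$. So again $\Sigma_2\ll N^kq^{-\delta}$.

\st{The calculation of $\Sigma_1$.} For $t=fq/r$ with $(f,r)=1$,
\[
W(t)=\frac1{\varphi(r)}\sum_{\chi\bmod r}S_\chi(af,bf;r)\Pi(\chi),\qquad\Pi(\chi)=\sum_{p\le N,\ p\nmid q}\ov\chi(p).
\]
The value $\Pi(\chi)$ depends only on the primitive character inducing $\chi$. Therefore
\[
\Sigma_1=\sum_{\chi_1,\ldots,\chi_k}\Pi(\chi_1)\cdots\Pi(\chi_k)\sum_{\substack{r_0\mid r\mid q\\r\le R}}A(r;\chi_1,\ldots,\chi_k).
\]
Here the $\chi_j$ are primitive, $r_0$ is the least common multiple of their conductors, and inside $A$ they are induced to the modulus $r$.

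Write $r=r_1r_2$, where $r_1$ has the same prime divisors as $r_0$ and $(r_2,r_0)=1$. By the Chinese remainder theorem, the inner summand equals $A(r_1;\chi_1,\ldots,\chi_k)A_k(r_2)$. Put $\mathcal L=\ln N$. Lemmas 5.3 and 5.4 bound the inner sum by
\[
\ll r_0^{-1/5}\prod_{p\mid r_0}\bigl(1-p^{-1/5}\bigr)^{-1}\prod_{p\mid q}\bigl(1+O(1/p)\bigr)\ll r_0^{-1/6}\mathcal L.
\]
Vaughan's mean value theorem \cite[Ch.~28]{Da} and partial summation give
\[
\sum_\chi|\Pi(\chi)|\ll(N+N^{5/6}R+N^{1/2}R^2)\mathcal L^4\ll N\mathcal L^4,
\]
where $\chi$ runs over the primitive characters of conductor at most $R$.

Put $B_1=6(B+5k+1)$. By the last two bounds, the tuples with $r_0>\mathcal L^{B_1}$ contribute $O(N^k\mathcal L^{-k-B})$. There are $\mathcal L^{O(1)}$ tuples with $1<r_0\le\mathcal L^{B_1}$. Each contains a nonprincipal character, for which $\Pi(\chi)\ll Ne^{-c\sqrt{\mathcal L}}$ by the Siegel--Walfisz theorem. So these tuples are also negligible.

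Finally, the tuple with $r_0=1$ contributes
\[
\bigl(\pi(N)+O(\mathcal L)\bigr)^k\bigl(\varkappa_k(q)+O(\tau(q)R^{-1/5})\bigr).
\]
This completes the proof. $\Box$

\st{Remark.} We have $W^k(1)=\sum_mI_k(N)e_q(m)$, where $m$ runs over all right-hand sides of (\ref{cong}). So, in any range of $N$, the formula of Theorem 5.1 together with (\ref{weil}) implies $W_q(a,b;N)=o(\pi(N))$. This is why an exponent $c_k<1/2$ would require an estimate of Kloosterman sums with primes below the square root of the modulus.

\sect{6. Non-vanishing of the singular series.}

\st{Theorem 6.1.} \emph{Let $k\ge3$ be fixed and $(6a,q)=1$. If
\begin{equation}\label{exc}
k=3,\qquad5\mid q,\qquad5\mid m,\qquad\Bigl(\frac{ab}5\Bigr)=-1,
\end{equation}
then $\varkappa_k(q)=0$ and (\ref{cong}) has no solutions. In all other cases $\varkappa_k(q)\gg(\ln\ln q)^{-C_1}$, where $C_1$ and the implied constant depend only on $k$.}

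\textsc{Proof.} By Lemma 5.3, $\varkappa_k(p^n)=1+O(1/p)$. The product of these factors over $p\mid q$, $p>p_0(k)$, is $\gg(\ln\ln q)^{-C_1}$.

Let $5\le p\le p_0$. Call a nonzero residue $x$ \emph{regular} if $g'(x)\not\equiv0\pmod p$, that is, if $bx^2\not\equiv a$. Suppose that there is a solution modulo $p$ with $x_1$ regular. Then Hensel's lemma gives $V_k(p^n)\ge p^{(k-1)(n-1)}$, whence $\varkappa_k(p^n)\ge p^{1-k}$.

Let $\mathcal G$ be the set of values of $g$ modulo $p$, and $\mathcal G^*$ the set of its values at regular points. By the Cauchy--Davenport theorem, the required solution exists if
\[
|\mathcal G^*|+(k-1)(|\mathcal G|-1)\ge p.
\]
Now $g(x)\equiv g(y)$ exactly when $x\equiv y$ or $bxy\equiv a$. There are three cases.
\begin{itemize}
\item If $p\mid b$, then $|\mathcal G^*|=|\mathcal G|=p-1$.
\item If $ab$ is a quadratic residue, then $|\mathcal G^*|=(p-3)/2$ and $|\mathcal G|=(p+1)/2$.
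\item If $ab$ is a non-residue, then $|\mathcal G^*|=|\mathcal G|=(p-1)/2$.
\end{itemize}
The inequality holds except in the last case with $p=5$ and $k=3$. There $\mathcal G^*=\mathcal G=\{\pm u\}$ with $u\not\equiv0$, because $g$ is odd. The sums of three values are $\pm u$ and $\pm3u$, which are exactly the nonzero residues. $\Box$

\st{Remark.} The case (\ref{exc}) should also be excluded in \cite[Theorem 7.1]{CK}. For example, $\ov x+2x$ takes only the values $\pm2$ modulo $5$.

\st{Corollary.} \emph{Under the conditions of Theorem} 5.1, \emph{suppose that $(q,6)=1$ and that (\ref{exc}) does not hold. Then $I_k(N)\sim\varkappa_k(q)\pi^k(N)/q$ as $q\to\infty$, uniformly in $a,b,m$. In particular, for large $q$ the congruence (\ref{cong}) is solvable in primes $p_j\le q^{c_k+\vep}$.}

\renewcommand{\refname}{\normalsize References}
\end{document}
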